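\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\O{{\mathcal O}}
\def\Q{{\mathcal Q}}
\def\U{{\mathcal U}}
\def\bC{{\mathbb C}}
\def\bQ{{\mathbb Q}}
\def\sI{{\mathsf I}}
\def\sG{{\mathsf G}}
\def\sL{{\mathsf L}}
\def\sR{{\mathsf R}}
\def\sH{{\mathsf H}}
\def\dist{\operatorname{dist}}
\def\re{\operatorname{Re}}
\def\la{\langle}
\def\ra{\rangle}

\title{Invertibility of Localized Endomorphisms\\ of Graph Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an invertibility criterion for all localized endomorphisms $\lambda_u$ of the
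$C^*$-algebra of a finite graph $E$ without sinks. The criterion of Conti, Hong and
Szyma\'nski detects only those automorphisms whose inverse is again localized. We show that
for the Cuntz algebras these form a null set among the localized automorphisms of any level
$k\geq2$. We then determine exactly when the general criterion can be replaced by an algorithm.
Invertibility of localized endomorphisms of $C^*(E)$ is decidable if no vertex of $E$ is the base
of two distinct first-return loops. For every other graph, in particular for each Cuntz algebra
$\O_n$, it is equivalent to the halting problem. The proof associates with every quadratic algebra a
localized endomorphism which is invertible precisely when the algebra is finite dimensional.
\end{abstract}

\vfill
\noindent {\bf MSC 2020}: 46L40, 46L05, 16S37, 03D35

\vspace{3mm}
\noindent {\bf Keywords}: graph algebra, Cuntz algebra, localized endomorphism, automorphism,
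completely bounded norm, quadratic algebra, undecidability

\newpage

\section{Introduction}

The purpose of this article is to determine which localized endomorphisms of a graph
$C^*$-algebra $C^*(E)$ are automorphisms. Such an endomorphism $\lambda_u$ is given by a single
unitary matrix $u$ in one of the finite dimensional subalgebras $\F_E^k$ of the core. We attach to $u$
a number $\rho(u)\in[0,1]$ and prove that $\lambda_u$ is invertible if and only if $\rho(u)<1$,
while the automorphisms with localized inverse are those with $\rho(u)=0$. Our main result
describes the graphs for which invertibility can be tested by an algorithm. They are the graphs in which
no vertex is the base of two distinct first-return loops. In particular, no algorithm recognizes the
localized automorphisms of $\O_2$.

The correspondence $u\mapsto\lambda_u$ for the algebras $\O_n$ goes back to Cuntz, \cite{Cun}, and
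localized endomorphisms were studied from the point of view of index theory by Conti and
Pinzari, \cite{CP}. Building on \cite{CP} and \cite{Szy}, Conti and Szyma\'nski proved that
$\lambda_u$ is invertible {\em with localized inverse} if and only if a certain finite family of
matrices generates a nilpotent ring, \cite[Theorem 3.2]{CS}. Conti, Hong and Szyma\'nski extended
this test to all finite graphs without sinks, \cite[Theorem 5.1]{CHS}. For a permutation unitary of
$\O_n$ the inverse is automatically localized, so the test is complete in that case. The later work known
to us is mostly concerned with permutative automorphisms and Weyl groups, see for instance
\cite{BCN} and \cite{Kom}; the latter paper solves the problem on the restricted Weyl group
posed in \cite{CHS}. For general unitaries these results leave two questions open. Can a localized
automorphism have a non-localized inverse? If so, is there a finite test for invertibility alone?
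We answer both.

Some of the ideas used below come from other subjects. A localized endomorphism can be read
as a quantum channel with memory. The submultiplicative completely bounded norms behind $\rho(u)$,
and the openness which they imply, are adapted from the theory of forgetful channels of Kretschmann
and Werner, \cite{KW}. A von Neumann algebraic relative of invertibility is the asymptotic
completeness of K\"ummerer and Maassen, \cite{KM}. We also need the fact that finite
dimensionality of a quadratic algebra is undecidable. Undecidable properties of finitely
presented graded algebras were found by Anick, \cite{An}. In the language of spin systems, the property
at hand is the failure of frustration-freeness for a chain. Unpublished work of Cubitt on undecidability of
frustration-freeness is reported in \cite{EMG}, and the square lattice is treated by Shiraishi,
\cite{Sh}. We recall that undecidability of finite dimensionality for graded algebras has been
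obtained by E.~Rains, although we are unable to give an exact reference. We therefore claim no priority
for this ingredient, and we include a full proof. It uses the self-simulation method of G\'acs,
\cite{Ga}, in the form given to it by Durand, Romashchenko and Shen, \cite{DRS}.

\medskip
The paper is arranged as follows. Section \ref{secN} fixes the notation and recalls the
nilpotency test.

In Section \ref{secC}, we prove the general invertibility criterion (Theorem \ref{criterion}). It
follows that the automorphisms of a given level form an open set and that, for the Cuntz algebras, almost
all of those of level $k\geq2$ have non-localized inverses (Corollary \ref{open}). Explicit examples occur
already in $\F_2^2$ (Example \ref{rotation}).

In Section \ref{secQ}, we associate with a quadratic algebra on $N$ generators a unitary $u$ in
$\F_{2N}^2$. We show that $\lambda_u$ is an automorphism of $\O_{2N}$ if and only if the algebra is finite
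dimensional (Theorem \ref{quadratic}).

In Section \ref{secS}, we construct for each Turing machine a quadratic algebra which is finite dimensional
if and only if the machine halts (Theorem \ref{halting}).

In Section \ref{secD}, we transfer these examples to graph algebras and prove the dichotomy
(Theorem \ref{main}). Undecidability is obtained for a fixed graph with varying level, and for
level $2$ with varying graph. We do not settle the case in which both are fixed (Remark \ref{fixedlevel}).

\section{Notation and preliminaries}\label{secN}

\subsection{Graph algebras}

We follow the conventions of \cite{CHS}. Throughout, $E=(E^0,E^1,r,s)$ is a finite graph without sinks.
The algebra $C^*(E)$ is the universal $C^*$-algebra generated by mutually orthogonal projections $P_v$,
$v\in E^0$, and partial isometries $S_e$, $e\in E^1$, with $S_e^*S_f=\delta_{e,f}P_{r(e)}$ and
$P_v=\sum_{s(e)=v}S_eS_e^*$. We write $E^m$ for the set of paths $\mu=(\mu_1,\ldots,\mu_m)$, where
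$r(\mu_j)=s(\mu_{j+1})$, and put $S_\mu=S_{\mu_1}\cdots S_{\mu_m}$. A {\em loop at $v$} is a
path of positive length from $v$ to $v$. It is a {\em first-return loop} if it does not visit $v$
in between.

The elements $S_\mu S_\nu^*$ with $\mu,\nu\in E^m$ and $r(\mu)=r(\nu)$ are matrix units for a
finite dimensional $C^*$-algebra $\F_E^m$, which thus acts faithfully on $\ell^2(E^m)$. These algebras
increase with $m$, starting from $\F_E^0=\D_E^0={\rm span}\{P_v:v\in E^0\}$. The closure
$\F_E$ of their union is the fixed-point algebra of the gauge action. We have
$\sum_{\alpha\in E^m}S_\alpha S_\alpha^*=1$ and
\begin{equation}\label{levels}
S_\alpha^*\F_E^{m+l}S_\beta\subseteq\F_E^l,\qquad S_\alpha\F_E^lS_\beta^*\subseteq\F_E^{m+l}
\qquad(\alpha,\beta\in E^m).
\end{equation}
An element of $\F_E^m$ is {\em rational} if its coefficients with respect to the matrix units lie in
$\bQ(i)$.

The Cuntz algebra $\O_n$, $n\geq2$, corresponds to one vertex and $n$ edges. In this case we write $\F_n^m$
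and identify it with $M_n^{\otimes m}$. The Pauli matrices are denoted $\sigma^x,\sigma^y,\sigma^z$, with
$\sigma^x\sigma^y=i\sigma^z$. A lower index shows the tensor factor in which they act.

\subsection{Localized endomorphisms}

Let $\U_E$ be the group of unitaries in $C^*(E)$ commuting with all $P_v$. Each $u\in\U_E$ defines
an endomorphism by $\lambda_u(S_e)=uS_e$ and $\lambda_u(P_v)=P_v$. Put
$$ \varphi(x)=\sum_{e\in E^1}S_exS_e^*,\qquad u_m=u\varphi(u)\cdots\varphi^{m-1}(u),\qquad u_0=1. $$
On $\F_n$ the shift is $\varphi(x)=1\otimes x$. For $u\in\U_E$ and $\alpha\in E^m$ we have
\begin{equation}\label{basic}
\varphi^m(u)S_\alpha=S_\alpha u,\qquad u_{m+l}=u_m\varphi^m(u_l),\qquad \lambda_u(S_\alpha)=u_mS_\alpha,
\end{equation}
see \cite[Section 2]{CHS}. Hence $\varphi^m(u)$ commutes with $\F_E^m$, and
$\lambda_u(x)=u_mxu_m^*$ for $x\in\F_E^m$. By density, $\lambda_u(x)=\lim_m u_mxu_m^*$ for $x\in\F_E$.

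If $u\in\F_E^k\cap\U_E$ then $\lambda_u$ is called {\em localized}, of {\em level} $k$. Such an
endomorphism commutes with the gauge action and is injective, \cite[Proposition 2.1]{CHS}, and
$u_m\in\F_E^{m+k-1}$. For $\alpha,\beta\in E^m$, define a linear map on $\F_E^{k-1}$ by
$$ T_{\alpha,\beta}(x)=\lambda_u(S_\alpha)^*x\lambda_u(S_\beta)=S_\alpha^*u_m^*xu_mS_\beta. $$
It preserves $\D_E^0$, and so induces a map $\tilde T_{\alpha,\beta}$ on $V_k=\F_E^{k-1}/\D_E^0$. We give
$V_k$ the quotient norm. A product $\tilde T_{e_m,f_m}\cdots\tilde T_{e_1,f_1}$ equals
$\tilde T_{\alpha,\beta}$ if $\alpha=(e_1,\ldots,e_m)$ and $\beta=(f_1,\ldots,f_m)$ are paths, and it is zero
otherwise. Let $A_u$ be the ring generated by the maps $\tilde T_{e,f}$, $e,f\in E^1$.

\begin{theorem}[{\cite[Theorem 5.1]{CHS}}]\label{old}
Let $u\in\F_E^k\cap\U_E$. Then $\lambda_u$ is invertible with localized inverse if and only if
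$A_u$ is nilpotent, and this holds if and only if the sequence $u_m^*u^*u_m$ is eventually constant.
\end{theorem}

\section{The invertibility criterion}\label{secC}

In this section, we fix $k\geq1$ and $u\in\F_E^k\cap\U_E$. For $m\geq1$ put
$$ c_m(u)=\sup\big\{\dist\big(x,M_r(\lambda_u(\F_E^m))\big):
   r\geq1,\ x\in M_r(\F_E^{k-1}),\ \|x\|\leq1\big\}. $$
The distance occurring here equals $\dist(u_m^*xu_m,M_r(\F_E^m))$, where $u_m$ acts entrywise.
Clearly $c_m(u)\leq1$. We write $c_m$ when $u$ is understood.

\begin{lemma}\label{estimates}
Let $m,l\geq1$. Then the following hold.
\begin{itemize}
\item[(1)] For every $y\in M_r(\F_E^{m+k-1})$,
$$ \dist\big(\varphi^m(u_l)^*y\varphi^m(u_l),M_r(\F_E^{m+l})\big)\leq c_l\,\dist\big(y,M_r(\F_E^m)\big). $$
In particular, $c_{m+l}\leq c_mc_l$.
\item[(2)] $c_m\leq\sum_{\mu,\nu\in E^{k-1}}\dist(S_\mu S_\nu^*,\lambda_u(\F_E^m))$.
\item[(3)] $\max_{\alpha,\beta\in E^m}\|\tilde T_{\alpha,\beta}\|\leq c_m\leq
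\dim(\F_E^{k-1})\sum_{\alpha,\beta\in E^m}\|\tilde T_{\alpha,\beta}\|$.
\item[(4)] $|c_m(u)-c_m(u')|\leq2m\|u-u'\|$ for $u'\in\F_E^k\cap\U_E$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Since $\varphi^m(u_l)$ commutes with $\F_E^m$, subtracting an element of $M_r(\F_E^m)$ from $y$
changes neither side. So it is enough to bound the left hand side by $c_l\|y\|$. Let ${\bf S}$ be the row
$(S_\alpha)_{\alpha\in E^m}$, so that ${\bf S}{\bf S}^*=1$. By (\ref{levels}), $Y={\bf S}^*y{\bf S}$ is a matrix over
$\F_E^{k-1}$, and $\|Y\|\leq\|y\|$. Thus there is a matrix $Z$ over $\F_E^l$ with
$\|u_l^*Yu_l-Z\|\leq c_l\|y\|$. By (\ref{basic}) and (\ref{levels}),
$$ {\bf S}u_l^*Yu_l{\bf S}^*=\varphi^m(u_l)^*y\varphi^m(u_l),\qquad {\bf S}Z{\bf S}^*\in M_r(\F_E^{m+l}). $$
This gives the bound. Submultiplicativity follows on taking $y=u_m^*xu_m$.

(2) A contraction in $M_r(\F_E^{k-1})$ has the form $\sum x_{\mu,\nu}\otimes S_\mu S_\nu^*$, with
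contractions $x_{\mu,\nu}\in M_r$. Approximate each matrix unit separately.

(3) For $x\in\F_E^{k-1}$ we have $u_m^*xu_m=\sum S_\alpha T_{\alpha,\beta}(x)S_\beta^*$. Therefore
(\ref{levels}) yields
$$ \max_{\alpha,\beta}\dist(T_{\alpha,\beta}(x),\D_E^0)\leq\dist(u_m^*xu_m,\F_E^m)
   \leq\sum_{\alpha,\beta}\dist(T_{\alpha,\beta}(x),\D_E^0). $$
The first inequality gives the lower bound. The second one, with (2), gives the upper bound.

(4) This follows from $\|u_m-u'_m\|\leq m\|u-u'\|$.
\end{proof}

By part (1), the sequence $c_m(u)$ is non-increasing and we may define
$$ \rho(u):=\lim_{m\to\infty}c_m(u)^{1/m}=\inf_m c_m(u)^{1/m}\in[0,1]. $$

\begin{theorem}\label{criterion}
Let $E$ be a finite graph without sinks, and let $u\in\F_E^k\cap\U_E$. The following conditions are
equivalent:
\begin{itemize}
\item[(1)] $\lambda_u$ is invertible;
\item[(2)] $c_m(u)<1$ for some $m$;
\item[(3)] $\rho(u)<1$;
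\item[(4)] the sequence $u_m^*u^*u_m$ converges in norm.
\end{itemize}
If they hold then $\lambda_u^{-1}=\lambda_w$, where $w$ is the limit in (4), and
$\|w-u_{m+1}^*u^*u_{m+1}\|\leq2c_m(u)$. The inverse is localized if and only if $\rho(u)=0$.
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2): An automorphism commuting with the gauge action maps $\F_E$ onto itself. Thus the
increasing union of the algebras $\lambda_u(\F_E^m)$ is dense in $\F_E$, and $c_m\to0$ by
Lemma \ref{estimates}(2).

(2) $\Rightarrow$ (3): This holds because $\rho(u)\leq c_m^{1/m}$.

(3) $\Rightarrow$ (4): We have $u_{m+1}^*u^*u_{m+1}=\varphi(u_m)^*u^*\varphi(u_m)$. By
Lemma \ref{estimates}(1) with $y=u^*$, there is $z_m\in\F_E^{m+1}$ such that
$$ \|u^*-\lambda_u(z_m)\|=\|u_{m+1}^*u^*u_{m+1}-z_m\|\leq c_m. $$
Since $c_m\to0$ and $\lambda_u$ is isometric, $u^*=\lambda_u(w)$ for some $w\in\F_E$, and
$\|w-z_m\|\leq c_m$. Hence $\|w-u_{m+1}^*u^*u_{m+1}\|\leq2c_m$.

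(4) $\Rightarrow$ (1): The limit $w$ belongs to $\F_E\cap\U_E$, and
$\lambda_u(w)=\lim u_mwu_m^*=u^*$. So $\lambda_u\lambda_w(S_e)=S_e$ for all $e$. As $\lambda_u$ is injective,
it is invertible with inverse $\lambda_w$.

It remains to prove the last assertion. If $A_u$ is nilpotent then $c_m=0$ for large $m$, by
Lemma \ref{estimates}(3). Conversely, let $\rho(u)=0$, and let $a$ lie in the linear span of $A_u$.
Lemma \ref{estimates}(3) gives $\|a^j\|\leq C^jc_j$, with $C$ depending only on $a$. Thus $a$ has spectral
radius zero and is nilpotent. A finite dimensional algebra of nilpotent elements is nilpotent,
and Theorem \ref{old} applies.
\end{proof}

The set $\F_E^k\cap\U_E$ is the unitary group of a finite dimensional $C^*$-algebra, and so is a compact
connected Lie group.

\begin{corollary}\label{open}
Let $k\geq2$. The set of $u\in\F_E^k\cap\U_E$ with $\lambda_u$ invertible is open, and contains
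all $u$ with $\|u-1\|<1/(2k-2)$. The subset on which the inverse is localized is either the whole group
or has Haar measure zero. For $\O_n$ it has Haar measure zero.
\end{corollary}
\begin{proof}
The first sentence follows from Theorem \ref{criterion} and Lemma \ref{estimates}(4), since
$c_{k-1}(1)=0$. The ring $A_u$ is nilpotent if and only if all products of $\dim V_k+1$ generators vanish.
This is a real analytic condition on $u$, which gives the second sentence. For $\O_n$, the flip
$u\in M_n\otimes M_n$ gives the proper endomorphism $\lambda_u=\varphi$.
\end{proof}

In the next section, we use the following dual description of the equality $c_m(u)=1$.

\begin{lemma}\label{dual}
If $c_m(u)=1$ then there are a unital $C^*$-algebra $\C$, a self-adjoint unitary
$x\in\C\otimes\F_E^{k-1}$, and states $\omega_+,\omega_-$ of $\C\otimes\F_E^{m+k-1}$ which agree on
$\C\otimes\F_E^m$ and satisfy $\omega_\pm(u_m^*xu_m)=\pm1$. Conversely, if such data exist with
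$\C=\bC$ then $c_m(u)=1$.
\end{lemma}
\begin{proof}
Choose contractions $x_j\in M_{r_j}(\F_E^{k-1})$ for which the distances defining $c_m$ tend to $1$.
Each $x_j$ is a corner of a unitary $x_j'$ of twice the size. So it is a corner of the self-adjoint unitary
$x_j''$ with off-diagonal entries $x_j'$, $(x_j')^*$ and zero diagonal. Passing to a corner does not increase
the distance. Put $\C=\prod_jM_{4r_j}$ and $x=(x_j'')_j$. Then $y=u_m^*xu_m$ is at distance $1$ from
$\C\otimes\F_E^m$.

By the Hahn--Banach theorem, there is a functional $\omega$ of norm one which vanishes on
$\C\otimes\F_E^m$ and has $\omega(y)=1$. We may replace it by its hermitian part. Since $\omega(1)=0$, its
Jordan decomposition reads $\omega=(\omega_+-\omega_-)/2$, with states $\omega_\pm$. These are as required.

For the converse, $2=(\omega_+-\omega_-)(y-z)\leq2\|y-z\|$ for all $z\in\F_E^m$.
\end{proof}

\begin{example}\label{rotation}
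Let $u=\exp(i\theta\sigma_1^y\sigma_2^z)\in\F_2^2$, with $\theta$ real, and put $t=\sin2\theta$. Then $u$ commutes
with $\sigma_1^y$, and
$$ u^*\sigma_1^zu=\cos2\theta\,\sigma_1^z+t\,\sigma_1^x\sigma_2^z,\qquad
   u^*\sigma_1^xu=\cos2\theta\,\sigma_1^x-t\,\sigma_1^z\sigma_2^z. $$
By induction,
\begin{equation}\label{series}
u_m^*\sigma_1^zu_m=\cos2\theta\sum_{j=0}^{m-1}t^j\sigma_1^x\cdots\sigma_j^x\sigma_{j+1}^z
+t^m\sigma_1^x\cdots\sigma_m^x\sigma_{m+1}^z,
\end{equation}
and similarly for $\sigma_1^x$. So both $\sigma_1^z$ and $\sigma_1^x$ are at distance $|t|^m$ from
$\lambda_u(\F_2^m)$. Hence $|t|^m\leq c_m\leq4|t|^m$ and $\rho(u)=|\sin2\theta|$. For $0<\theta<\pi/4$, the
endomorphism $\lambda_u$ is thus an automorphism of $\O_2$ whose inverse is not localized.
For $\theta=\pi/4$ it is proper.
\end{example}

\section{The endomorphism of a quadratic algebra}\label{secQ}

In this section, $K=\bC^N$ and $p$ is an orthogonal projection on $K\otimes K$. Let $\Q(p)$ be the
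quotient of the tensor algebra of $K$ by the ideal generated by the range of $p$. Every quadratic algebra
over $\bC$ with $N$ generators arises in this way. Write $p_j$ for $p$ acting in the factors $j$ and $j+1$.
Taking orthogonal complements, we identify the component of degree $m+1$ as
\begin{equation}\label{kernel}
\Q(p)_{m+1}\cong\bigcap_{j=1}^m\ker p_j\subseteq K^{\otimes(m+1)}.
\end{equation}
The algebra is finite dimensional if and only if one of these spaces is zero.

Put $n=2N$ and identify $\bC^n$ with $K\otimes\bC^2$. In $\F_n$, the projections $p_j$ act on the
copies of $K$, and the Pauli matrices on the copies of $\bC^2$. Define
\begin{equation}\label{gates}
g_j=\sigma_j^y\sigma_{j+1}^z,\qquad R_j=\frac{1+ig_j}{1+i},\qquad
W_j=1-p_j+p_j\,\frac{24-7ig_j}{25}.
\end{equation}
Here $g_j$ is a self-adjoint unitary, $R_j$ and $W_j$ are unitaries, and $R_j$ commutes with every $p_l$. We set
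$$ u(p)=W_1R_1\in\F_n^2,\qquad\text{so that}\qquad\varphi^{j-1}(u(p))=W_jR_j. $$
If $p$ is rational then so is $u(p)$. Up to a scalar, $u(p)$ is the unitary of Example \ref{rotation}
with the critical angle $\pi/4$ on the kernel of $p$, and with a smaller angle on the range of $p$.

The projections $p_j$ need not commute with each other. The next lemma is useful for this reason, as it
assumes no relation between $p$ and the operators $A$ and $B$.

\begin{lemma}\label{onegate}
On a Hilbert space, let $p$ be a projection, let $g$ be a self-adjoint unitary commuting with $p$, and define
$R,W$ as in (\ref{gates}). Let $A,B$ be self-adjoint operators with $gA=Ag$, $gB=-Bg$ and $(A+B)^2=1$.
Suppose that vectors $\eta$ and $\xi=WR\eta$ satisfy
$$ (A+B)\xi=\xi,\qquad \la\eta,A\eta\ra=\la\eta,B\eta\ra=0. $$
Then $p\xi=0$.
\end{lemma}
\begin{proof}
Both $x=A+B$ and $gxg=A-B$ are self-adjoint unitaries. Hence $A$ and $B$ are contractions and
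$AB+BA=0$. The self-adjoint contraction $C=igB=RBR^*$ anticommutes with $A$ and $B$, and so with $x$.
Since $x\xi=\xi$ and $Ax+xA=2A^2$, we get
$$ \la\xi,A\xi\ra=\|A\xi\|^2,\qquad\la\xi,C\xi\ra=0,\qquad C\xi=ig\xi-igA\xi. $$
Write $R\eta=W^*\xi=\xi+d$. Then $d=\frac1{25}(-1+7ig)p\xi$. As $\la p\xi,ig\xi\ra$ is purely imaginary,
$$ \|d\|^2=\tfrac2{25}\|p\xi\|^2,\qquad\re\la d,ig\xi\ra=\tfrac7{25}\|p\xi\|^2. $$
Since $A=RAR^*$ and $C=RBR^*$, the hypotheses on $\eta$ say that
$\la\xi+d,A(\xi+d)\ra=\la\xi+d,C(\xi+d)\ra=0$. The first of these equalities gives
$$ \|A\xi\|^2\leq2\|d\|\,\|A\xi\|+\|d\|^2,\qquad\text{whence}\qquad
   \|A\xi\|\leq(1+\sqrt2)\|d\|\leq\tfrac52\|d\|. $$
The second one gives
$$ \tfrac{14}{25}\|p\xi\|^2=2\re\la d,igA\xi\ra-\la d,Cd\ra\leq6\|d\|^2=\tfrac{12}{25}\|p\xi\|^2. $$
Thus $p\xi=0$.
\end{proof}

\begin{theorem}\label{quadratic}
Let $u=u(p)$. For every $m\geq1$, we have $c_m(u)=1$ if and only if $\Q(p)_{m+1}\neq0$. Consequently,
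$\lambda_u$ is an automorphism of $\O_{2N}$ if and only if $\Q(p)$ is finite dimensional.
\end{theorem}
\begin{proof}
Suppose first that $\kappa$ is a unit vector in the space (\ref{kernel}). The subspace
$\kappa\otimes(\bC^2)^{\otimes(m+1)}$ is invariant under $\sigma_1^z$ and $R_1,\ldots,R_m$, and
$W_1,\ldots,W_m$ act on it as the identity. By (\ref{series}) with $\theta=\pi/4$, the operator
$u_m^*\sigma_1^zu_m$ acts on it as $\sigma_1^x\cdots\sigma_m^x\sigma_{m+1}^z$. Choose unit vectors with
$\sigma^xe=e$ and $\sigma^ze_\pm=\pm e_\pm$. The vector states of $\kappa\otimes e^{\otimes m}\otimes e_\pm$ agree
on $\F_n^m$ and take the values $\pm1$ at $u_m^*\sigma_1^zu_m$. So $c_m(u)=1$ by Lemma \ref{dual}.

Now suppose that $c_m(u)=1$, and take $\C$, $x$, $\omega_\pm$ from Lemma \ref{dual}. Let
$\C\otimes\F_n^{m+1}$ act on the direct sum of the two GNS spaces. Let $\psi$ be the sum of the two cyclic
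vectors, and let $J=1\oplus(-1)$, which commutes with the representation. For $1\leq j\leq m+1$, put
$x_j=u_{j-1}^*xu_{j-1}\in\C\otimes\F_n^j$. Then
$$ Jx_{m+1}\psi=\psi,\qquad\la\psi,Jy\psi\ra=0\quad(y\in\C\otimes\F_n^m). $$
Define $\psi_{m+1}=\psi$ and $\psi_j=W_jR_j\psi_{j+1}$ for $j\leq m$. We have
$x_{j+1}=(W_jR_j)^*x_jW_jR_j$, and $W_lR_l$ commutes with $\C\otimes\F_n^j$ when $l>j$. It follows that
for $1\leq j\leq m$,
$$ Jx_j\psi_j=\psi_j,\qquad\la\psi_{j+1},Jy\psi_{j+1}\ra=0\quad(y\in\C\otimes\F_n^j). $$
Fix such a $j$ and put
$$ A=\tfrac12J(x_j+\sigma_j^yx_j\sigma_j^y),\qquad B=\tfrac12J(x_j-\sigma_j^yx_j\sigma_j^y). $$
Both operators lie in $J(\C\otimes\F_n^j)$ and commute with $\sigma_{j+1}^z$. Thus $A$ commutes and $B$
anticommutes with $g_j$, and $A+B=Jx_j$. Lemma \ref{onegate}, applied with $\eta=\psi_{j+1}$ and
$\xi=\psi_j$, shows that $p_j\psi_j=0$.

Therefore $W_j^*\psi_j=\psi_j$ and $\psi_{j+1}=R_j^*\psi_j$ for all $j\leq m$. This yields
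$$ p_j\psi=p_jR_m^*\cdots R_j^*\psi_j=R_m^*\cdots R_j^*p_j\psi_j=0\qquad(1\leq j\leq m). $$
As $\psi\neq0$, the matrix $p_1+\cdots+p_m$ is not invertible, and so the space (\ref{kernel}) is non-zero.

The last assertion now follows from Theorem \ref{criterion}.
\end{proof}

\section{The self-simulating tables}\label{secS}

This section does not involve operator algebras. A {\em table} on a finite non-empty alphabet $\Sigma$ is a map
$f:\Sigma^2\to\Sigma^2\cup\{\bot\}$. A {\em move} replaces a factor $ab$ of a word by $f(ab)\neq\bot$,
or performs the reverse replacement. Words connected by a sequence of moves are {\em equivalent}. A word is
{\em null} if it is equivalent to a word with a factor $ab$ such that $f(ab)=\bot$. Note that a word with a null
factor is null. Let $\ell(f)\in\{1,2,\ldots,\infty\}$ be the supremum of the lengths of non-null words.

Take $K=\bC^\Sigma$, and let $p_f$ be the projection onto the span of the vectors $ab-f(ab)$ in
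$K\otimes K$, with $\bot$ read as the zero vector. It is rational and can be computed from $f$. For $p=p_f$, the
space (\ref{kernel}) consists of the functions on $\Sigma^{m+1}$ which are constant on equivalence classes
and vanish on null words. Hence
\begin{equation}\label{length}
\Q(p_f)_{m+1}\neq0\quad\Longleftrightarrow\quad m<\ell(f).
\end{equation}

\begin{theorem}\label{halting}
There is an algorithm which, given a Turing machine $\N$, produces a table $f$ such that
$\ell(f)<\infty$ if and only if $\N$ halts on the empty input.
\end{theorem}

The proof has two steps. First we show that a table on a large alphabet, if it is computed by a machine, can be
simulated by a table on a small alphabet. Then we arrange an infinite sequence of tables, each simulating
the next one for as long as $\N$ has not halted.

\subsection{Simulation}

Let $Q\geq2$. A {\em machine of size $Q$} consists of a finite set $\Gamma$ of symbols, a finite set
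$\Omega$ of states with a distinguished element $q_0$, and a partial function
$$ \tau:\{1,\ldots,2Q\}\times\Omega\times\Gamma\to\Omega\times\Gamma\times\{+1,-1\}. $$
It works on a tape of $2Q$ cells. If the head is on cell $i$ in state $q$ and reads $x$, then $\tau(i,q,x)$ gives
the new state, the symbol to be written and the direction of motion. We require that the head is never sent off
the tape. The machine {\em crashes} where $\tau$ is undefined. A configuration is {\em at rest} if the head
is on cell $2Q$ in state $q_0$.

We call the machine {\em total} if, started in any configuration whatsoever, it either crashes or comes to
rest after a positive number of steps. A total machine defines a table $F$ on the alphabet $\Gamma^Q$, as follows.
Start at rest with tape $z_1z_2$, where $z_1,z_2\in\Gamma^Q$. Then $F(z_1z_2)$ is the tape at the next
configuration at rest, or $\bot$ if the machine crashes before reaching one.

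With any machine of size $Q$ we associate a second table $f$. Its letters are, for $x\in\Gamma$ and $q\in\Omega$,
\begin{gather*}
\sI_i(x)\ \ (1\leq i\leq Q),\qquad \sG_i(x)\ \ (1<i<2Q),\qquad \sH_i(q,x)\ \ (1\leq i\leq2Q),\\
\sL_i(x)\ \ (1\leq i<2Q),\qquad \sR_i(x)\ \ (1<i\leq2Q).
\end{gather*}
We use the conventions
$$ \sI_{i+Q}(x)=\sI_i(x),\qquad\sG_1(x)=\sI_1(x),\qquad\sG_{2Q}(x)=\sH_{2Q}(q_0,x). $$
Here $\sI$ stands for an idle cell, $\sH$ for the head, $\sL$ and $\sR$ for cells to its left and right, and $\sG$
for a head which is still gathering its tape. A {\em block} is a word of one of the following shapes, with arbitrary
arguments:
\begin{itemize}
\item[(a)] $\sL_1\cdots\sL_{i-1}\sG_i\sI_{i+1}\cdots\sI_Q$ with $1\leq i\leq Q$, or
$\sL_1\cdots\sL_{i-1}\sG_i\sI_{i+1}\cdots\sI_{2Q}$ with $Q<i<2Q$;
\item[(b)] $\sL_1\cdots\sL_{i-1}\sH_i\sR_{i+1}\cdots\sR_{2Q}$ with $1\leq i\leq2Q$.
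\end{itemize}
Blocks of shape (b) are the same thing as configurations. A concatenation of blocks is called {\em complete}.

Call $\sI_1,\sL_1,\sH_1$ {\em initial} and $\sI_Q,\sG_Q,\sH_{2Q},\sR_{2Q}$ {\em final}. These are the first and
last letters of blocks, and they occur nowhere else in a block. A pair of letters is {\em admissible} if it
occurs in a complete word. Explicitly, it is a final letter followed by an initial one, or one of
$$ \sL_i\sL_{i+1},\quad\sL_i\sG_{i+1},\quad\sL_i\sH_{i+1},\quad\sH_i\sR_{i+1},\quad\sR_i\sR_{i+1},\quad
   \sG_i\sI_{i+1},\quad\sI_i\sI_{i+1}, $$
with $i$ not divisible by $Q$ in the last two cases. Suppose that all pairs in a word are admissible. This list shows
that any $2Q$ consecutive letters include a final one, and that the factor from an initial letter to the next final
letter is a block. Thus the word becomes complete (possibly empty) after deleting at most $2Q$ letters at each end.

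We put $f(ab)=\bot$ if $ab$ is not admissible, or if it contains a letter $\sH_i(q,x)$ with $\tau(i,q,x)$
undefined. Next, we put
\begin{align}
f\big(\sG_i(x)\sI_{i+1}(y)\big)&=\sL_i(x)\sG_{i+1}(y) &&\text{if }1\leq i<2Q,\label{gather}\\
f\big(\sH_i(q,x)\sR_{i+1}(y)\big)&=\sL_i(x')\sH_{i+1}(q',y) &&\text{if }\tau(i,q,x)=(q',x',+1),\label{right}\\
f\big(\sL_{i-1}(y)\sH_i(q,x)\big)&=\sH_{i-1}(q',y)\sR_i(x') &&\text{if }\tau(i,q,x)=(q',x',-1).\label{left}
\end{align}
These cases are mutually exclusive. For all remaining pairs we put $f(ab)=ab$.

\begin{lemma}\label{simulation}
If the machine is total then $Q\,\ell(F)\leq\ell(f)\leq Q\,\ell(F)+4Q$.
\end{lemma}
\begin{proof}
Moves in either direction take complete words to complete words. Indeed, (\ref{right}) and (\ref{left})
perform one step of the machine in a block of shape (b). For $i\neq Q$, move (\ref{gather}) takes place within
one block, and for $i=2Q-1$ it produces a configuration at rest. For $i=Q$, it fuses a block ending in $\sG_Q$ with a
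block beginning with $\sI_1$, and the latter must be $\sI_1\cdots\sI_Q$. The reverse move splits them again.

To a block $w$ of shape (a) assign the string $\delta(w)$ of its arguments. To a block $w$ of shape (b) assign
the tape $\delta(w)$ of the first configuration at rest in the computation starting from $w$, with $w$ itself
included; put $\delta(w)=\bot$ if the machine crashes before reaching one. Extend $\delta$ to complete
words by concatenation, with $\bot$ absorbing. Thus $\delta(w)$ is $\bot$ or a word over $\Gamma^Q$. Call a complete
word $w$ {\em good} if $\delta(w)\neq\bot$ and $\delta(w)$ is not null for $F$. We claim that a complete
word is good if and only if it is not null for $f$.

Move (\ref{gather}) does not change $\delta$, and neither does a step from a configuration which is not at
rest. A step from a configuration at rest with tape $z_1z_2$ replaces the factor $z_1z_2$ of $\delta(w)$ by
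$F(z_1z_2)$. So moves in either direction preserve goodness. A good word contains no configuration at which the machine
crashes, because such a block either has $\delta=\bot$, or is at rest with $F(z_1z_2)=\bot$. Hence a good word has
no factor $ab$ with $f(ab)=\bot$. It follows that good words are not null.

For a word $z$ over $\Gamma^Q$, let $\hat z$ be the concatenation of blocks $\sI_1\cdots\sI_Q$ with
$\delta(\hat z)=z$. Let $w$ be complete. Run each configuration in $w$ until it is at rest or crashes, and then apply
(\ref{gather}) backwards. This shows that $w$ is null if $\delta(w)=\bot$, and that otherwise $w$ is equivalent
to $\hat z$ with $z=\delta(w)$. Furthermore, by (\ref{gather}), $\hat z_1\hat z_2$ is equivalent to the configuration
at rest with tape $z_1z_2$. So it is null if $F(z_1z_2)=\bot$, and otherwise it is equivalent to $\hat y$ with
$y=F(z_1z_2)$. Consequently, $\hat z$ is null whenever $z$ is. This proves the claim.

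If $z$ is not null then $\hat z$ is a non-null word of length $Q|z|$, which gives the lower bound. In a
non-null word all pairs are admissible. After deleting at most $4Q$ letters we obtain a complete non-null word,
which is good and so has length at most $Q\,\ell(F)$. This gives the upper bound.
\end{proof}

\subsection{The fixed point}

A {\em program} $\Pi$ is defined like a machine, except that its transition function is not given the number of the
current cell. It is told only whether this cell is the first one, whether it is the last one, and an
{\em advice symbol}, which is $0$, $1$ or blank. Given $Q\geq2$ and a binary string $s$ with $|s|\leq Q$, write
$s$ as advice on the first $|s|$ cells and blanks on the others, and delete the transitions leading off the tape.
This turns $\Pi$ into a machine $\Pi[s,Q]$ of size $Q$. Let $f_{\Pi,s,Q}$ be the table $f$ constructed
from it above.

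\begin{proof}[Proof of Theorem \ref{halting}]
A letter of $f_{\Pi,s,Q}$ consists of a type, an index at most $2Q$, a symbol and possibly a state. We code it by a
binary string in a fixed injective way. Consider the following algorithm, whose input is $s$, $Q$ and
$z_1,z_2\in\{0,1\}^Q$.
\begin{itemize}
\item[1.] Reject unless $s$ is the description of a pair consisting of a program $\Pi'$ and a Turing machine $\N'$.
\item[2.] Run $\N'$ on the empty input for $\lfloor\log_2Q\rfloor$ steps, and reject if it halts.
\item[3.] Reject unless $z_1,z_2$ are the codes, padded to length $Q$, of letters $a,b$ of the table
$f_{\Pi',s,Q+1}$.
\item[4.] Reject if $f_{\Pi',s,Q+1}(ab)=\bot$. Otherwise replace $z_1,z_2$ by the padded codes of the two
letters of $f_{\Pi',s,Q+1}(ab)$.
\end{itemize}
Steps 3 and 4 need only comparisons of indices and a look-up in $s$. So there is an absolute constant $C\geq1$
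such that the codes and the work space fit into $C|s|\log_2Q$ cells. Hence there is a single program $\M$, with
several tracks, which carries out the algorithm on $2Q$ cells whenever
\begin{equation}\label{room}
C|s|\log_2Q\leq Q.
\end{equation}
It reads $s$ from the advice and finds $Q$ by counting the cells.

We convert $\M$ into a program $\Pi$, with $\{0,1\}\subseteq\Gamma$, whose machines are total. The head of $\Pi$ moves
only in sweeps from one end of the tape to the other. Starting at rest, $\Pi$ checks that the tape is binary, and
crashes if it is not. It then sets up two further tracks. One records the head position and the state of $\M$,
and the other holds a counter with $2Q$ digits, set to zero. After that, $\Pi$ works in rounds. A round is a fixed number
of sweeps, in which one step of $\M$ is performed and the counter is increased by one. If $\M$ rejects, or the
counter overflows, then $\Pi$ crashes. When $\M$ has finished, $\Pi$ erases everything except the output and comes to
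rest. We choose the base of the counter so that its capacity exceeds the number of configurations of $\M$.
Then a terminating run of $\M$ causes no overflow. Started in an arbitrary configuration, $\Pi$ finishes its
current round, or its opening or closing sweeps, in finitely many steps unless it crashes, and each later round
increases the counter. So $\Pi[s,Q]$ is total.

The program $\Pi$ is now fixed. Given $\N$, let $s$ be the description of the pair $(\Pi,\N)$, and compute
$Q_0\geq2$ such that (\ref{room}) holds for all $Q\geq Q_0$. For such $Q$, put $f_Q=f_{\Pi,s,Q}$, and let $F_Q$ be the
table on $\Gamma^Q$ defined by the total machine $\Pi[s,Q]$. If $\N$ halts within $\lfloor\log_2Q\rfloor$ steps then
$F_Q$ is identically $\bot$, and $\ell(F_Q)=1$. Otherwise $F_Q$ is a copy of $f_{Q+1}$ on pairs of padded codes and
equals $\bot$ on all other pairs, so that $\ell(F_Q)=\ell(f_{Q+1})$.

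If $\N$ never halts then Lemma \ref{simulation} gives $\ell(f_Q)\geq2\ell(f_{Q+1})$ for all $Q\geq Q_0$. Since
every $\ell(f_Q)$ is at least $1$, this forces $\ell(f_{Q_0})=\infty$. If $\N$ halts then the same lemma gives
$\ell(f_Q)\leq5Q$ for all large $Q$, and then $\ell(f_{Q_0})<\infty$ by descending induction. So the table $f_{Q_0}$ is
as required.
\end{proof}

\section{The decision problem}\label{secD}

In this section, $E$ is again an arbitrary finite graph without sinks. The {\em invertibility problem for $E$}
asks, given $k$ and a rational $u\in\F_E^k\cap\U_E$, whether $\lambda_u$ is an automorphism of $C^*(E)$. We treat
the two classes of graphs separately and then combine the results.

\begin{lemma}\label{transfer}
Suppose that some vertex $v$ of $E$ is the base of two distinct first-return loops. From $n\geq2$ and a rational
unitary $U\in\F_n^2$ one can compute $k$ and a rational $u\in\F_E^k\cap\U_E$ such that $\lambda_u$ is an automorphism
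of $C^*(E)$ if and only if $\lambda_U$ is an automorphism of $\O_n$.
\end{lemma}
\begin{proof}
Let $a,b$ be the two loops, and put $\alpha_i=a^2b^iab^{n+1-i}$ for $1\leq i\leq n$. These are distinct loops at $v$
of a common length $L$, and we call them code words. No non-empty proper suffix of a code word is a prefix of a
code word. Indeed, such a path would be a loop at $v$, and loops at $v$ factor uniquely into first-return loops. So it
would be a word in $a,b$ which ends with $b$ and begins with $a^2$. But $a^2$ occurs in $\alpha_i$ only at the
beginning.

Let $P=\sum_{i,j}S_{\alpha_i\alpha_j}S_{\alpha_i\alpha_j}^*$, and define
$$ u=1-P+\sum_{i,j,i',j'}U_{ij,i'j'}\,S_{\alpha_i\alpha_j}S_{\alpha_{i'}\alpha_{j'}}^*\in\F_E^{2L}\cap\U_E. $$
Put $y_m=u_m^*u^*u_m$ and $Y_j=U_j^*U^*U_j$. By Theorem \ref{criterion}, it suffices to show that $(y_m)$ is a Cauchy
sequence if and only if $(Y_j)$ is.

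We compute on $\ell^2(E^M)$, with $M$ large. The occurrences of code words in a path are pairwise disjoint; call their
positions {\em slots}. Replacing one code word by another gives a path with the same slots. Thus
$\ell^2(E^M)$ is a direct sum of subspaces, each obtained by filling a given set of slots in all possible ways and keeping
the other edges fixed. Such a subspace is a tensor product of copies of $\bC^n$, one for each slot. The unitary
$\varphi^l(u)$ preserves it. If the positions $l+1,\ldots,l+2L$ form two adjacent slots then $\varphi^l(u)$ acts on these
two factors as $U$, and otherwise it acts as the identity.

Suppose that the paths of the subspace begin with exactly $t$ adjacent slots. The factors of $u_m$ which act on later
slots cancel in $y_m$. So $y_m$ acts as the identity if $t\leq1$. If $t\geq2$, it acts on the first $t$ slots as
$Y_{\min(t-1,\,j)}$, where $j=\lceil m/L\rceil$. Since $t$ can be arbitrarily large, for $m\leq m'$ and
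$j'=\lceil m'/L\rceil$ we get
$$ \|Y_j-Y_{j'}\|\leq\|y_m-y_{m'}\|\leq\max_{j\leq i\leq j'}\|Y_j-Y_i\|. $$
This completes the proof.
\end{proof}

Now suppose that every vertex is the base of at most one first-return loop. Let $L$ be a common multiple of the
lengths of these loops. Each vertex $v$ lying on a loop is then the base of exactly one loop $\gamma_v$ of length $L$.

\begin{lemma}\label{cycles}
Under this hypothesis, let $u\in\F_E^k\cap\U_E$. Then $\lambda_u$ is invertible if and only if
$\tilde T_{\gamma_v,\gamma_w}$ has spectral radius less than $1$ for all vertices $v,w$ lying on loops.
\end{lemma}
\begin{proof}
By Lemma \ref{estimates}(3), $\|\tilde T_{\gamma_v,\gamma_w}^{\,j}\|\leq c_{jL}$. So the condition is necessary, by
Theorem \ref{criterion}.

For the converse, call an edge cyclic if it lies on a loop, and put $h=|E^1|$. By hypothesis, each vertex emits at most
one cyclic edge. A non-cyclic edge occurs at most once in any path. Thus a path of length $m$ is determined by its source
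and by the positions of its non-cyclic edges, and $|E^m|\leq|E^0|(m+1)^h$.

Let $\alpha,\beta\in E^m$. There are at most $2h$ positions at which one of them has a non-cyclic edge. So there is an
interval of at least $(m-2h)/(2h+1)$ positions on which both have only cyclic edges. On this interval they begin with
$\gamma_v^j$ and $\gamma_w^j$, for some $v,w$, where $j$ is the integer part of its length divided by $L$. All
$\tilde T_{e,f}$ are contractions, and hence $\|\tilde T_{\alpha,\beta}\|\leq\|\tilde T_{\gamma_v,\gamma_w}^{\,j}\|$.
It follows that $\max_{\alpha,\beta\in E^m}\|\tilde T_{\alpha,\beta}\|$ decays exponentially in $m$. As $|E^m|$ grows at most
polynomially, Lemma \ref{estimates}(3) gives $c_m\to0$, and Theorem \ref{criterion} applies.
\end{proof}

\begin{theorem}\label{main}
Let $E$ be a finite graph without sinks. The following conditions are equivalent:
\begin{itemize}
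\item[(1)] the invertibility problem for $E$ is decidable;
\item[(2)] no vertex of $E$ is the base of two distinct first-return loops.
\end{itemize}
If they fail then the invertibility problem for $E$ is many-one equivalent to the halting problem. This is the case for
$\O_n$, for each $n\geq2$.
\end{theorem}
\begin{proof}
(2) $\Rightarrow$ (1): By Lemma \ref{cycles}, one has to decide whether finitely many matrices over $\bQ(i)$ have all their
eigenvalues in the open unit disc. This is done by the Schur--Cohn test.

(1) $\Rightarrow$ (2): Suppose that (2) fails. Given a Turing machine $\N$, compute the table $f$ of
Theorem \ref{halting} and the rational unitary $U=u(p_f)$. Then compute the unitary $u$ of Lemma \ref{transfer}. By that
lemma, Theorem \ref{quadratic} and (\ref{length}), the endomorphism $\lambda_u$ is invertible if and only if
$\ell(f)<\infty$, that is, if and only if $\N$ halts. So the halting problem reduces to the invertibility problem for $E$.

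For the reduction in the other direction, we show that the set of rational $u$ with $\lambda_u$ invertible is recursively
enumerable. By Theorem \ref{criterion} and Lemma \ref{estimates}(2), $\lambda_u$ is invertible if and only if there are
$m$ and rational elements $z_{\mu,\nu}\in\F_E^m$ with
$$ \sum_{\mu,\nu\in E^{k-1}}\|u_m^*S_\mu S_\nu^*u_m-z_{\mu,\nu}\|<1. $$
Such data can be found by exhaustive search whenever they exist.
\end{proof}

\begin{remark}
The proof also shows that invertibility is undecidable at level $2$, when $n$ and a rational unitary in $\F_n^2$ are the
input. For $u=u(p_f)$, the least $m$ with $c_m(u)<1$ equals $\ell(f)$. Hence no computable function of $n$ bounds the
least $m$ in condition (2) of Theorem \ref{criterion}, even at level $2$. By contrast, a localized inverse, when it exists,
has level at most $n^{2(k-1)}$, \cite[Corollary 3.3]{CS}.
\end{remark}

\begin{remark}\label{fixedlevel}
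We do not know whether invertibility can be undecidable when both $E$ and $k$ are fixed. The unitaries $u(p)$
cannot show this. For fixed $N$, each condition $\Q(p)_m\neq0$ is algebraic in $p$, so by Hilbert's basis theorem finitely many
of them imply all the others. This is the argument used for spin systems in \cite{Sh}.
\end{remark}

\end{document}
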